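# Sato–Tate laws for Kloosterman sums and relatives in the character aspect: a Tannakian approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2012 Katz constructed perverse sheaves $N(a,k)$ on the multiplicative group over a finite field, and proved that their Mellin transforms follow the Sato–Tate law of $G_2$ for most values of $a$. Zurbuchen proved this for all $a$ in sufficiently large characteristic, and left the small characteristics open. We prove it for every $a$ in every characteristic. We then establish a law of the same kind for the Kloosterman sums of Heinloth, Ngô and Yun, for every simple type. At a fixed point $a$, as the multiplicative character varies, the Frobenius classes equidistribute in the compact form of the dual group. There are boundedly many exceptional $a$ in each characteristic, and none in large characteristic. The error term is uniform in the characteristic. This gives explicit sums, indexed by the Dirichlet characters modulo $p$, which follow the law of $F_4$, $E_6$, $E_7$ or $E_8$ as $p\to\infty$.

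## 1. Introduction

This paper concerns the *character aspect* of exponential sums that depend on a point $a$ of a finite field and on a multiplicative character $\chi$: we fix $a$ and ask how the sums are distributed as $\chi$ varies. More precisely, for two kinds of sums attached to simple algebraic groups, we prove that the distribution is governed by the whole group.

Throughout, $k$ is a field with $q$ elements, of characteristic $p$. We fix a nontrivial additive character $\psi$ of $\mathbb F_p$ and extend it to $k$ by the trace.

### State of the art

Katz [Kat12] uses convolution to attach two groups $G_{\rm geom}\subset G_{\rm arith}$ to a suitable pure perverse sheaf on $\mathbb G_m$. When they coincide, the Mellin transforms of the sheaf are distributed like traces of random elements of a maximal compact subgroup. The theory was extended to all connected commutative groups in [FFK21, Zur26]. In examples, the difficulty is to compute the groups.

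Chapters 25–27 of [Kat12] study the following sums, for $a\in k^\times$ and a character $\chi$ of $k^\times$. If $p=2$, put

$$H(a,\chi)=q^{-3}\sum_{x_1\cdots x_7=a}\psi(x_1+\dots+x_7)\,\chi\Big(\frac{x_4x_5}{x_6x_7}\Big).\tag{1.1}$$

If $p$ is odd, let $\lambda$ be the quadratic character, let $\mathsf g=\sum_x\lambda(x)\psi(x)$, and put

$$H(a,\chi)=\mathsf g^{-7}\sum_{x_1\cdots x_7=ax_8}\psi(x_1+\dots+x_7-x_8)\,\chi\Big(\frac{x_4x_5}{x_6x_7}\Big)\lambda(x_8).\tag{1.2}$$

All variables run over $k^\times$. Except at $\chi=\lambda$, these are the Mellin transforms of a perverse sheaf $N(a,k)$.

**Theorem 1** ([Kat12, Thm. 25.1, Lem. 25.2], [Zur24]). *The groups $G_{\rm geom}$ and $G_{\rm arith}$ of $N(a,k)$ coincide. They are either $G_2\subset\mathrm{GL}_7$ or the image of $\mathrm{SL}_2$ under $\mathrm{Sym}^6$. The first case holds for a proportion $1-o(1)$ of the $a\in k^\times$ as $q\to\infty$. It holds for all $a$ if $p$ exceeds an ineffective constant.*

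Katz checked some cases by computer [Kat12, Rem. 25.8]. Whether the group is always $G_2$ is left open in the introduction of [Zur24]. As is pointed out there, the monodromy in the variable $a$ does degenerate, for some $\chi$, when $p<17$.

Heinloth, Ngô and Yun [HNY13] defined Kloosterman sums for every reductive group. Let $G$ be a pinned, split, almost simple, simply connected group, of rank $r$ and Coxeter number $h$. Let $B=TU$ and $B^-=TU^-$ be its opposite Borel subgroups. The dual group $\widehat G$ is simple and adjoint. With $z$ the coordinate on $\mathbb P^1$, set

$$\Omega_a=\{g:\mathbb P^1\setminus\{a\}\to G\ \mid\ g(0)\in B^-,\ g(\infty)\in U\}.$$

Let $\tau(g)\in T$ be the image of $g(0)$. Let $f(g)=f_0(g)+\dots+f_r(g)$ be the sum of the affine simple root coordinates of $g$ at $\infty$. Thus $f_1,\dots,f_r$ are the simple root coordinates of $g(\infty)$, and $f_0$ is the coordinate along $z^{-1}$ times the lowest root vector.

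The space $\Omega_a$ is open in the affine Grassmannian $\mathrm{Gr}_a$ at $a$. A representation $V$ of $\widehat G$ gives a Satake sheaf $\mathrm{IC}_V$ on $\mathrm{Gr}_a$, normalised to have weight $0$. Its trace function $\mathrm{ic}_V$ takes rational values. Put

$$\mathrm{Kl}^V(a,\chi)=\sum_{g\in\Omega_a(k)}\mathrm{ic}_V(g)\,\chi(\tau(g))\,\psi(f(g)),\qquad \chi:T(k)\to\mathbb C^\times.\tag{1.3}$$

By [HNY13], there is a conjugacy class $\theta_{a,\chi}$ in a maximal compact subgroup $K\subset\widehat G(\mathbb C)$ such that $\mathrm{Kl}^V(a,\chi)=\operatorname{tr}(\theta_{a,\chi}\mid V)$ for all $V$. That paper studies the distribution of these classes when $\chi=1$ and $a$ varies. We have found no treatment of the character aspect for general $G$.

### Katz's sums in every characteristic

Our first result settles the question left open by Theorem 1.

**Theorem 2.** *For every finite field $k$ and every $a\in k^\times$, the sheaf $N(a,k)$ has $G_{\rm geom}=G_{\rm arith}=G_2$.*

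By Katz's equidistribution theorem, the sums $H(a,\chi)$ over larger and larger extensions of $k$ therefore follow the Sato–Tate law of $G_2$, for every $a$.

### Main Tannakian result

We allow $\chi$ in (1.3) to vary in a subfamily. Let $\mu:T\to S$ be a quotient torus whose kernel is a torus, and let $\widehat S\subset\widehat T$ be its dual. We regard characters of $S(k)$ as characters of $T(k)$.

**Definition 3.** The quotient $S$ is *large* if $S\neq1$ and no proper closed connected subgroup of $\widehat G$ contains both a principal $\mathrm{PGL}_2$ and a conjugate of $\widehat S$.

By Dynkin's classification (see [FG09]), the proper closed connected subgroups containing a principal $\mathrm{PGL}_2$ are that group itself, when $r>1$, and

$$C_n\subset A_{2n-1},\qquad B_n\subset A_{2n},\ D_{n+1},\qquad G_2\subset B_3,\ D_4,\ A_6,\qquad F_4\subset E_6.$$

All have smaller rank. So $T$ is large, and so is any sufficiently general one-dimensional quotient. In types $G_2,F_4,E_7,E_8$, every $S\ne1$ is large unless $\widehat S$ is a maximal torus of a principal $\mathrm{PGL}_2$.

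**Theorem 4.** *Let $S$ be large. There are a constant $C=C(G,S)$ and sets $B_p\subset\overline{\mathbb F}_p^\times$ with the following properties.*

1. *We have $|B_p|\le C$ for every prime $p$, and $B_p=\emptyset$ for $p>C$.*
2. *For every nontrivial irreducible representation $V$ of $\widehat G$ there is a constant $C_V$, independent of $p$, such that for every finite field $k$ and every $a\in k^\times\setminus B_p$,*

$$\Big|\frac1{|S(k)|}\sum_{\chi:S(k)\to\mathbb C^\times}\mathrm{Kl}^V(a,\chi)\Big|\le C_V\,q^{-1/2}.$$

**Corollary 5.** *Let $S$ be large.*

1. *Along any sequence of pairs $(k,a)$ with $q\to\infty$ and $a\in k^\times\setminus B_p$, the classes $\theta_{a,\chi}$, for $\chi$ a character of $S(k)$, equidistribute for the Haar measure of $K$. In particular this holds for a fixed integer $a\ne0$ and $k=\mathbb F_p$, as $p\to\infty$.*
2. *Let $S=\mathbb G_m$, let $a\in k^\times\setminus B_p$, and let $V$ be irreducible and nontrivial. Then the sums $\mathrm{Kl}^V(a,\chi)$ are the Mellin transforms of a geometrically irreducible pure perverse sheaf with $G_{\rm geom}=G_{\rm arith}=\widehat G$.*

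We do not know whether $B_p$ is empty for all $p$. Theorem 2 has no exceptional set, and its proof is independent of that of Theorem 4.

### Content of the paper

In Section 2 we realise the sums (1.3) as Mellin transforms of sheaves on $S$. We also prove Theorem 2, by examining one Frobenius class $p$-adically. In Section 3 we attach a subgroup $\Gamma_a\subset\widehat G$ to each point $a$, and study its invariants using the monodromy in $a$. Section 4 bounds the exceptional set and completes the proof of Theorem 4.

## 2. From exponential sums to sheaves on a torus: setting and examples

We fix a prime $\ell\ne p$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. We write $\mathcal L_\psi$ and $\mathcal L_\chi$ for the character sheaves with trace functions $\psi$ and $\chi$. On a torus, $\delta$ is the skyscraper sheaf at $1$, and $*$ is convolution with compact supports. Cohomology is taken over $\overline{\mathbb F}_p$. We use freely the theory of weights and the decomposition theorem [Del80, BBD82].

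### 2.1. From Hecke operators to Mellin transforms

Let $I(1)\supset I(2)$ be the first two steps of the filtration of the Iwahori subgroup at $\infty$. The affine simple roots identify $A=I(1)/I(2)$ with $\mathbb G_a^{r+1}$, and $f$ is a linear form on $A$.

Let $\mathrm{Bun}$ be the stack of $G$-bundles on $\mathbb P^1$ with a $U^-$-reduction at $0$ and an $I(2)$-level structure at $\infty$. It is called $\mathrm{Bun}_{G(1,2)}$ in [HNY13]. The group $T\times A$ acts on it. The orbit of the trivial bundle is an open embedding $j:T\times A\to\mathrm{Bun}$, whose image is the *big cell*. For a complex $F$ on $T$, put

$$\mathcal A(F)=j_!\big(F\boxtimes f^*\mathcal L_\psi[r+1]\big).$$

**Theorem 6** ([HNY13, §§1–2, Rem. 2.5, Thm. 1]).

1. *A complex on $\mathrm{Bun}$ that is $A$-equivariant against $f^*\mathcal L_\psi$ has zero stalks and costalks outside the big cell. In particular $j_!=j_*$ in the definition of $\mathcal A$.*
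2. *The complex $\mathcal A(\mathcal L_\chi^{-1})$ is a Hecke eigensheaf. Its eigenvalue is a tensor functor $V\mapsto\mathcal K^V_\chi$ from $\mathrm{Rep}(\widehat G)$ to lisse sheaves on $\mathbb G_m$, pure of weight $0$.*
3. *For $\chi=1$ the eigenvalue is tame at $0$, with regular unipotent monodromy.*

Part (1) holds because the stabiliser in $A$ of any point outside the big cell contains an affine simple root subgroup. Other conventions may invert $\chi$ or $\psi$, or dualise $V$. None of our arguments is affected by this.

Let $\rho_\chi$ be the monodromy representation of the eigenvalue, with values in $\widehat G$. Fix an element $\gamma$ of the inertia group at $0$ that generates its tame quotient. A character of $T(k)$ is the same as a homomorphism $k^\times\to\widehat T$, so it defines an element $\chi(\gamma)\in\widehat T$. As $k$ varies and $\chi$ runs over the characters of $S(k)$, these elements run over all torsion points of $\widehat S$ of order prime to $p$.

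We claim no novelty for the next lemma, and include its proof for completeness.

**Lemma 7.** *The semisimple part of $\rho_\chi(\gamma)$ is conjugate to $\chi(\gamma)^{\pm1}$.*

*Proof.* The trace function of the eigensheaf is a nonzero Hecke eigenform, whose Satake parameters are the Frobenius classes of $\rho_\chi$. It transforms under $I(1)$ by an affine generic character. It therefore generates a supercuspidal representation at $\infty$ [GR10], and is a cusp form.

Hence some irreducible cuspidal representation $\Pi$ has these Satake parameters and contains a vector on which the Iwahori subgroup at $0$ acts by $\chi^{\pm1}$. By [MP96], $\Pi_0$ is a subquotient of a principal series whose inducing character restricts to $\chi^{\pm1}$ on $T(k[[z]])$.

Let $\sigma$ be a global parameter attached to $\Pi$ by [Laf18]. By [GL17, Thm. 0.1], the semisimplification of $\sigma$ at $0$ is the local parameter of $\Pi_0$, and local parameters are compatible with parabolic induction and class field theory. So the semisimple part of $\sigma(\gamma)$ is conjugate to $\chi(\gamma)^{\pm1}$. By Chebotarev's theorem, $\sigma$ and $\rho_\chi$ have the same character in every representation of $\widehat G$. The lemma follows. ∎

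Let $\pi:\Omega\to\mathbb G_m$ be the family of the spaces $\Omega_a$. Define a complex on $S\times\mathbb G_m$ over $\mathbb F_p$ by

$$N_V=(\mu\tau,\pi)_!\big(\mathrm{IC}_V\otimes f^*\mathcal L_\psi\big).$$

Let $N_{V,a}$ be its restriction to $S\times\{a\}$. For a complex $P$ on $S$, put $\omega_\chi(P)=R\Gamma_c(S,P\otimes\mathcal L_\chi)$. By the trace formula, $\mathrm{Kl}^V(a,\chi)$ is the trace of Frobenius on $\omega_\chi(N_{V,a})$.

**Proposition 8.**

1. *The complexes $N_V$ and $N_{V,a}$ are pure of weight $0$. Both $N_V[1]$ and $N_{V,a}$ are perverse.*
2. *For every $\chi$ we have $\mathrm{pr}_{2!}(N_V\otimes\mathcal L_\chi)=\mathcal K_\chi^V$.*
3. *We have $N_{\mathbf 1,a}=\delta$, and there are natural isomorphisms $N_{V,a}*N_{W,a}\simeq N_{V\otimes W,a}$, defined over $\mathbb F_p(a)$. The functor $\omega_\chi$ takes them to the tensor structure of $V\mapsto(\mathcal K^V_\chi)_a$.*

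*Proof.* This is the argument of [HNY13], with $\mathcal L_\chi$ replaced by an arbitrary complex. Suppose first that $S=T$.

Let $q_1$ and $q_2$ be the projections from the Hecke stack to $\mathrm{Bun}$ and to $\mathrm{Bun}\times\mathbb G_m$. The Hecke functor is $\mathsf H_V=q_{2!}(q_1^*(-)\otimes\mathrm{IC}_V)$. The whole correspondence is $T\times A$-equivariant. By Theorem 6(1), $\mathsf H_V\mathcal A(F)$ is therefore determined by its restriction to the big cell.

The fibre of $q_2$ over the trivial bundle and the point $a$ is $\mathrm{Gr}_a$. The part of this fibre that $q_1$ sends to the big cell is $\Omega_a$. With the action of $T\times A$ suitably normalised, $q_1(g)=(\tau(g)^{-1},\,g\bmod I(2))$ there. Equivariance and base change give

$$\mathsf H_V\,\mathcal A(F)=\mathcal A(F*N_V),\tag{2.1}$$

where both operations on the right are taken relative to $\mathbb G_m$. Taking $F=\mathcal L_\chi^{-1}$ proves (2).

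Smooth-locally, $q_1$ is a product with fibre $\mathrm{Gr}\times\mathbb G_m$, and $\mathrm{IC}_V$ is pulled back from $\mathrm{Gr}$. The map $q_2$ is proper on the support of $\mathrm{IC}_V$. Hence the Hecke functor $\mathsf H_{V,a}$ at $a$ preserves purity and commutes with Verdier duality $\mathbb D$. By (2.1) and Theorem 6(1), $F*N_{V,a}$ is pure of weight $w$ whenever $F$ is. Moreover its dual is $\mathbb DF*N_{V,a}$, formed with $\psi^{-1}$ in place of $\psi$.

Now let $F$ be perverse. The support of $\mathrm{IC}_V$ in $\Omega_a$ is affine, so $F*N_{V,a}$ is the compactly supported direct image of a perverse sheaf under an affine map. It thus lies in perverse degrees $\ge0$. So does its dual, and therefore it is perverse. The same argument applies over $\mathbb G_m$, with a shift by $1$. Taking $F=\delta$ proves (1).

Geometric Satake gives isomorphisms $\mathsf H_{V,a}\mathsf H_{W,a}\simeq\mathsf H_{V\otimes W,a}$. They come from $T$-equivariant correspondences, so they commute with convolution by complexes on $T$. Evaluating them on $\mathcal A(\delta)$ gives the isomorphisms in (3). Evaluating them on $\mathcal A(\mathcal L_\chi^{-1})=\mathcal L_\chi^{-1}*\mathcal A(\delta)$ gives, by definition, the tensor structure of the eigenvalue. This proves (3).

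For general $S$, the complex $N_V$ is $\mu_!$ of the complex $N_V^T$ just studied. Parts (2) and (3) follow, since $\mu_!$ commutes with convolution. For (1), let $d=\dim\ker\mu$ and take $F=\overline{\mathbb Q}_{\ell,\ker\mu}[d]$. Then $F*N_V^T=\mu^*N_V[d]$, and $\mu^*[d]$ detects perversity and purity. ∎

**Example 9.** Let $G=\mathrm{SL}_2$, and let $V$ be the adjoint representation. The sum (1.3) runs over the elements $(1+X/(z-a))u$ of $\Omega_a$ with $X$ nilpotent and $u\in U$, and $\mathrm{ic}_V=q^{-1}$ there. One finds

$$\mathrm{Kl}^V(a,\chi)=q^{-1}\Big|\sum_{x\in k^\times}\chi(x)\psi(x+a/x)\Big|^2-1,$$

whose mean over $\chi$ is $-1/q$. For $a=-1$ the inner sums are the Evans sums treated in [Kat12, Ch. 14].

### 2.2. A direct treatment of one family: Katz's sums

Besides Theorem 1, we use the following facts about $N=N(a,k)$. They are in [Kat12, Ch. 25–27], and for odd $p$ they are also recalled in [Zur24, §2]. Let $\chi$ be a character of a finite extension of $k$.

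- Frobenius on $H^0_c(\mathbb G_m,N\otimes\mathcal L_\chi)$ defines a conjugacy class $\Theta_\chi$ of $G_{\rm arith}$.
- If $p=2$, then $\operatorname{tr}\Theta_\chi=H(a,\chi)$.
- If $p$ is odd, then $N$ is the weight $0$ quotient of a perverse sheaf $N_0$ of weights $\le0$. The trace of Frobenius on $R\Gamma_c(\mathbb G_m,N_0\otimes\mathcal L_\chi)$ is $H(a,\chi)$ for every $\chi$, including $\lambda$.

The proof below constrains the group by the valuations of Frobenius eigenvalues, an idea that goes back to Serre's Frobenius tori [Ser81].

*Proof of Theorem 2.* Suppose that the group is not $G_2$. By Theorem 1, the eigenvalues of each $\Theta_\chi$ have the form

$$\beta^{-3},\ \beta^{-2},\ \beta^{-1},\ 1,\ \beta,\ \beta^2,\ \beta^3.\tag{2.2}$$

Their $p$-adic valuations are then either all zero or pairwise distinct. We may replace $k$ by a finite extension.

*The case of odd $p$.* We may assume $a=b^2$ with $b\in k$. We compute $H(a,\lambda)$. In (1.2) put $x_7=wx_8$. The sum over $x_8$ equals $q-1$ if $w=1$, and $-1$ otherwise. Hence

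$$\mathsf g^7H(a,\lambda)=q\sum_{x_1\cdots x_6=a}\psi\Big(\sum x_i\Big)\lambda(x_4x_5x_6)-\sum_{x_1,\dots,x_6}\psi\Big(\sum x_i\Big)\lambda(ax_1x_2x_3).$$

The last sum equals $-\mathsf g^3$. In the first sum, pair $x_i$ with $x_{i+3}$ and use Salié's identity

$$\sum_{xx'=y}\psi(x+x')\lambda(x')=\mathsf g\sum_{v^2=y}\psi(2v).$$

Write $\mathrm{Kl}_3(c)=\sum_{y_1y_2y_3=c}\psi(y_1+y_2+y_3)$. Since $\mathsf g^4=q^2$, we obtain

$$H(a,\lambda)=q^{-1}\mathrm{Kl}_3(8b)+q^{-1}\mathrm{Kl}_3(-8b)+q^{-2}.\tag{2.3}$$

The same identity holds over every finite extension of $k$.

By [Del77], the sum $\mathrm{Kl}_3(\pm8b)$ over the extension of degree $n$ equals $\sum_{i=1}^3(\alpha_i^\pm)^n$, where the $\alpha_i^\pm$ are algebraic integers of weight $2$. The complex $R\Gamma_c(\mathbb G_m,N_0\otimes\mathcal L_\lambda)$ lies in degrees $0$ and $1$. So (2.3) shows that the six numbers $\alpha_i^\pm/q$ occur, with their multiplicities, as eigenvalues in degree $0$.

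These six numbers have weight $0$. The kernel $P$ of $N_0\to N$ has weights $\le-1$, and so does $H^0_c(\mathbb G_m,P\otimes\mathcal L_\lambda)$. Therefore all six occur as eigenvalues of $\Theta_\lambda$.

Fix a $p$-adic valuation with $v(q)=1$. We have

$$\mathrm{Kl}_3(\pm8b)\equiv(q-1)^2\equiv1\pmod{1-\zeta_p}.$$

So for each sign some $\alpha_i^\pm$ is a unit. Thus $\Theta_\lambda$ has two eigenvalues of valuation $-1$, which contradicts (2.2).

*The case $p=2$.* We may assume $q=2^n$ with $n\ge3$. Embed $\mathbb Q(\zeta_{q-1})$ in the unramified extension $E$ of $\mathbb Q_2$ with residue field $k$, and normalise the valuation by $v(2)=1$. Let $\chi$ be the inverse of the Teichmüller character, and put $\mathsf g_u=\sum_{x\in k^\times}\chi^u(x)\psi(x)$. Orthogonality of characters gives

$$q^3H(a,\chi)=\frac1{q-1}\sum_{u\bmod q-1}\chi^{-u}(a)\,\mathsf g_u^3\,\mathsf g_{u+1}^2\,\mathsf g_{u-1}^2.$$

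By Stickelberger's theorem, $v(\mathsf g_u)$ is the sum of the binary digits of the representative of $u$ in $[0,q-2]$. The term of index $u$ therefore has valuation

- $5$, if $u=1$;
- $2n\ge6$, if $u=0$;
- at least $3(n-1)\ge6$, if $u=-1$;
- at least $7$, for all other $u$.

It follows that

$$v(\operatorname{tr}\Theta_\chi)=5-3n<0.\tag{2.4}$$

In (2.2) we thus have $v(\beta)\ne0$, and we may assume $v(\beta)<0$. The traces of the powers of $\Theta_\chi$ are the sums (1.1) over extensions of $k$, for the characters $\chi\circ\mathrm{Norm}$. So the characteristic polynomial of $\Theta_\chi$ has coefficients in $E$. Its roots have distinct valuations, so each is fixed by $\mathrm{Gal}(\overline E/E)$. Hence $\beta\in E$, and $v(\operatorname{tr}\Theta_\chi)=3v(\beta)\in3\mathbb Z$. This contradicts (2.4). ∎

### 2.3. Why valuations are not enough in general

The argument above works because the only alternative to $G_2$ has rank one. For the sums (1.3), no analogue of the dichotomy in Theorem 1 is available beforehand. We must also exclude subgroups of maximal rank, such as $D_8\subset E_8$. Such a subgroup meets every semisimple conjugacy class, so no single Frobenius class is incompatible with it. We will instead let $a$ vary and compare the local systems $\mathcal K_\chi^V$ for different $\chi$.

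## 3. Equidistribution via Tannakian groups

In this section all sheaves are taken over $\overline{\mathbb F}_p$, and $\chi$ runs over the characters of $S(k)$ for all finite fields $k$ of characteristic $p$.

### 3.1. The group attached to a point

Fix $a\in\overline{\mathbb F}_p^\times$. Let $\mathcal P_a$ be the category of direct summands of the sheaves $N_{V,a}$, for $V\in\mathrm{Rep}(\widehat G)$. By Proposition 8 it is a semisimple abelian category, stable under convolution. On it, each $\omega_\chi$ is concentrated in degree $0$.

**Lemma 10.** *The category $\mathcal P_a$ is neutral Tannakian, and the $\omega_\chi$ are mutually isomorphic fibre functors. The functor $V\mapsto N_{V,a}$ is a tensor functor. It identifies the group of $\mathcal P_a$ with a reductive subgroup $\Gamma_a\subset\widehat G$.*

*Proof.* Each $\omega_\chi$ is exact, and it is symmetric monoidal by the Künneth formula.

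To prove faithfulness, let $P\in\mathcal P_a$ be simple. It is defined over a finite field. The dimension of $\omega_\chi(P)$ is the Euler characteristic of $P\otimes\mathcal L_\chi$, which does not depend on $\chi$ because $\mathcal L_\chi$ is tame [Ill81]. If it were zero, all Mellin transforms of $P$ over all finite extensions would vanish. Its trace functions would then vanish, forcing $P=0$.

The isomorphisms of Proposition 8(3) respect the associativity, commutativity and unit constraints after applying $\omega_\chi$, by Theorem 6(2). By faithfulness, they respect them in $\mathcal P_a$. So $V\mapsto N_{V,a}$ is a tensor functor. Every object of $\mathcal P_a$ is then a summand of a dualisable object, hence is dualisable. Thus $\mathcal P_a$ is Tannakian.

Its group is reductive because $\mathcal P_a$ is semisimple. It embeds in $\widehat G$ because every object is a summand of some $N_{V,a}$ [DM82, Prop. 2.21]. Finally, the isomorphisms between two fibre functors form a torsor under this algebraic group [DM82, Thm. 3.2], and such a torsor has a $\overline{\mathbb Q}_\ell$-point. ∎

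Let $i:\mathbb G_m\to S\times\mathbb G_m$ be the map $x\mapsto(1,x)$, and put $\mathcal H_V=\mathcal H^0(i^*N_V)$. A simple perverse sheaf on $S$ other than $\delta$ has zero stalk at $1$ in degree $0$. Therefore

$$\dim V^{\Gamma_a}=\dim\operatorname{Hom}(\delta,N_{V,a})=\dim(\mathcal H_V)_a.\tag{3.1}$$

### 3.2. Application to generic points

Katz already compares the two aspects in his proof of Theorem 1. Normality relations between monodromy groups and convolution groups appear in [LS20] and [Liu25], where they are used to deduce large monodromy from a large convolution group. We argue in the opposite direction.

**Proposition 11.** *Let $S$ be large, and let $V$ be irreducible and nontrivial. Then $\mathcal H_V$ has finite support.*

*Proof.* For each irreducible representation $W$, the perverse sheaf $N_W[1]$ is semisimple. Write

$$N_W=i_*L_W\oplus N'_W,$$

where $i_*L_W[1]$ is the sum of the simple summands whose support is exactly the curve $i(\mathbb G_m)$.

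The sheaf $\mathcal H^0(i^*N'_W)$ has finite support. Indeed, the support of a simple summand of $N'_W[1]$ either meets the curve in a finite set or has dimension at least $2$. In the second case, the support condition for intersection complexes says that its cohomology sheaf in degree $-1$ has finite support. It is therefore enough to prove that $L_V=0$.

By Proposition 8(2), the sheaf $L_W$ is a direct summand of $\mathcal K_\chi^W$ for every $\chi$. In particular it is lisse. Fix a base point $a$, and identify the tensor functor $W\mapsto\omega_1(N_{W,a})$ with the forgetful functor. Transport this identification to each $\chi$ by an isomorphism $\omega_\chi\simeq\omega_1$ from Lemma 10. Such an isomorphism is the identity on the image of the summand $\delta\otimes(L_W)_a$ of $N_{W,a}$. We obtain subspaces $M_W=(L_W)_a\subset W$ and homomorphisms

$$\rho_\chi:\pi_1(\mathbb G_m,a)\to\widehat G.$$

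Each $\rho_\chi$ preserves each $M_W$, and its action on $M_W$ does not depend on $\chi$.

Let $\Delta\subset\widehat G$ be the subgroup that fixes every $M_W$ pointwise. Let $H$ be the Zariski closure of the image of $\rho_1$. Then $H$ normalises $\Delta$. By purity, $H$ is reductive. It contains the regular unipotent element $\rho_1(\gamma)$, so $H^\circ$ contains a principal $\mathrm{PGL}_2$, by the Jacobson–Morozov theorem.

We claim that $\Delta^\circ$ contains a conjugate of $\widehat S$. The element $\rho_\chi(\gamma)$ acts on each $M_W$ as $\rho_1(\gamma)$ does, hence unipotently. Its semisimple part therefore lies in $\Delta$. By Lemma 7, $\Delta$ contains a conjugate of every torsion point $s\in\widehat S$ of order prime to $p$.

Let $e=|\Delta/\Delta^\circ|$, and let $T'\subset\widehat T$ be a conjugate of a maximal torus of $\Delta^\circ$. Each $s^e$ is conjugate to an element of $T'$, so it lies in $w(T')$ for some $w$ in the Weyl group. The points $s^e$ are Zariski dense in the irreducible variety $\widehat S$. Hence $\widehat S\subset w(T')$ for some $w$, which proves the claim.

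The closed connected subgroup $\Delta^\circ H^\circ$ now contains a principal $\mathrm{PGL}_2$ and a conjugate of $\widehat S$. Since $S$ is large, it equals $\widehat G$. So $\Delta^\circ$ is a nontrivial normal subgroup of the simple group $\widehat G$, and $\Delta=\widehat G$. Consequently $M_V\subset V^{\widehat G}=0$, and $L_V=0$. ∎

Proposition 11 excludes finitely many points for each $V$. The following standard fact shows that finitely many $V$ suffice.

**Lemma 12.** *There is a finite set $\mathcal V$ of nontrivial irreducible representations of $\widehat G$ with the following property. If $\Gamma\subset\widehat G$ is reductive and $V^\Gamma=0$ for all $V\in\mathcal V$, then $\Gamma=\widehat G$.*

*Proof.* By Jordan's theorem, there is an integer $J$ such that every finite subgroup of $\widehat G$ has an abelian subgroup of index at most $J$. The irreducible representations of such a finite group have dimension at most $J$.

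Let $V_0$ be the adjoint representation, and let $V_1$ be irreducible of dimension greater than $J$. Let $\mathcal V$ consist of the nontrivial constituents of $\operatorname{End}V_0$ and $\operatorname{End}V_1$. Under the hypothesis, $\Gamma$ acts irreducibly on $V_0$ and on $V_1$. Irreducibility on $V_1$ shows that $\Gamma$ is infinite. So $\operatorname{Lie}\Gamma$ is a nonzero subrepresentation of $V_0$, and hence equals $V_0$. ∎

## 4. Main result: the Sato–Tate law at a fixed point

We now assume that $S$ is large. For $V$ irreducible and nontrivial, let $E_V\subset\overline{\mathbb F}_p^\times$ be the support of $\mathcal H_V$. We bound its size independently of $p$, and then show that it is stable under a group whose order grows with $p$.

**Lemma 13.** *There is a constant $C_V$, independent of $p$, that bounds the sum of the Betti numbers of every stalk of $i^*N_V$, and of $R\Gamma_c(\mathbb G_m,i^*N_V)$. Moreover $|E_V|\le2C_V$.*

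*Proof.* The coordinate $z-x$ identifies each $\mathrm{Gr}_x$ with a fixed affine Grassmannian. Let $m:Y\to\mathrm{Gr}$ be a Demazure resolution of the support of $\mathrm{IC}_V$. It is defined over $\mathbb Z$, as are $\Omega$, $\mu\tau$ and $f$. Hence

$$Z=\{(y,x)\in Y\times\mathbb G_m\ \mid\ m(y)\in\Omega_x,\ \mu\tau(m(y))=1\}$$

is a scheme of finite type over $\mathbb Z$, with a regular function $f$. By the decomposition theorem and proper base change, $i^*N_V$ is geometrically a direct summand of a shift of the compactly supported direct image of $f^*\mathcal L_\psi$ under $Z\to\mathbb G_m$.

Katz [Kat01] bounds the sum of the compactly supported Betti numbers of $f^*\mathcal L_\psi$ on an affine variety. His bound depends only on the number of variables, the number and degrees of the equations, and the degree of $f$. Apply it to the pieces of a finite affine stratification of $Z$, and to their fibres over $\mathbb G_m$. This gives $C_V$.

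Put $Q=i^*N_V$. Its cohomology sheaves lie in degrees $\le0$, because each $N_{V,a}$ is perverse. The hypercohomology spectral sequence gives an exact sequence

$$H^0_c(\mathbb G_m,Q)\to H^0_c(\mathbb G_m,\mathcal H_V)\to H^2_c(\mathbb G_m,\mathcal H^{-1}Q).$$

The left term has dimension at most $C_V$. The right term has dimension at most the generic rank of $\mathcal H^{-1}Q$, hence at most $C_V$. By Proposition 11, $\mathcal H_V$ has finite support, so the middle term has dimension at least $|E_V|$. ∎

Zurbuchen [Zur24] uses the fact that rescaling $a$ amounts to changing $\psi$. We combine this with Galois conjugation of the sums.

**Lemma 14.** *If $a\in E_V$ and $c\in\mathbb F_p^\times$, then $c^ha\in E_V$.*

*Proof.* Let $k$ contain $a$, and let $k_n$ be its extension of degree $n$. The trace of the $n$-th power of Frobenius on the stalk $(i^*N_V)_a$ is

$$u_n(a,\psi)=\sum_{\substack{g\in\Omega_a(k_n)\\ \mu\tau(g)=1}}\mathrm{ic}_V(g)\,\psi(f(g))\ \in\mathbb Q(\zeta_p).\tag{4.1}$$

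We can write uniquely $u_n=\sum_\alpha m_\alpha\alpha^n$, with distinct Weil numbers $\alpha$ and nonzero integers $m_\alpha$. In negative degrees the stalk has negative weights. In degree $0$ it is pure of weight $0$, because it gives a quotient of the pure perverse sheaf $N_{V,a}$. So $a\in E_V$ if and only if some $\alpha$ has weight $0$.

An automorphism of $\overline{\mathbb Q}$ with $\zeta_p\mapsto\zeta_p^c$ preserves weights. It takes $u_n(a,\psi)$ to $u_n(a,\psi^c)$, since $\mathrm{ic}_V$ is rational. It is therefore enough to prove that

$$u_n(a,\psi^c)=u_n(c^ha,\psi).$$

Let $\rho^\vee$ be the half-sum of the positive coroots, a cocharacter of the adjoint group of $G$. The substitution

$$\tilde g(z)=\mathrm{Ad}(\rho^\vee(c))\,g(c^{-h}z)$$

is a bijection from $\Omega_a$ to $\Omega_{c^ha}$ that preserves $\tau$ and $\mathrm{ic}_V$. It multiplies $f_1,\dots,f_r$ by $c$. Since the highest root has height $h-1$, it multiplies $f_0$ by $c^h\,c^{-(h-1)}=c$. Thus $f(\tilde g)=cf(g)$, which gives the identity. ∎

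*Proof of Theorem 4.* Let $\mathcal V$ be as in Lemma 12, and put

$$B_p=\bigcup_{V\in\mathcal V}E_V,\qquad C=1+2h\sum_{V\in\mathcal V}C_V.$$

Lemma 13 gives $|B_p|\le C$. By Lemma 14, a nonempty set $E_V$ has at least $(p-1)/h$ elements. If $p>C$ and $V\in\mathcal V$, this exceeds $2C_V$, so $E_V$ is empty. This proves (1).

Let $a\in k^\times\setminus B_p$. By (3.1) and Lemma 12, we have $\Gamma_a=\widehat G$. Using (3.1) again, we get $(\mathcal H_V)_a=0$ for *every* nontrivial irreducible $V$. The stalk $(i^*N_V)_a$ thus lies in negative degrees. Its Frobenius eigenvalues have modulus at most $q^{-1/2}$, and there are at most $C_V$ of them. By orthogonality of characters, the mean in (2) is the trace $u_1(a,\psi)$ of (4.1). This proves (2). ∎

*Proof of Corollary 5.* Part (1) follows from Theorem 4 and the Weyl criterion for the compact group $K$.

For (2), the sheaf is $N_{V,a}$. By the proof of Lemma 10, no nonzero object of $\mathcal P_a$ has Euler characteristic zero. So $\mathcal P_a$ is contained in Katz's convolution category. For $P,P'\in\mathcal P_a$, the kernel of the map from $P*P'$ onto the middle convolution has Euler characteristic zero [Kat12, Ch. 2], and therefore vanishes. Thus the two tensor structures agree.

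Since $V$ is faithful and irreducible, $N_{V,a}$ has $G_{\rm geom}=\Gamma_a=\widehat G$ and is geometrically irreducible. The tensor functor $W\mapsto N_{W,a}$ is defined over $k$, so $G_{\rm arith}\subset\widehat G$. As $G_{\rm geom}\subset G_{\rm arith}$, both groups equal $\widehat G$. ∎
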